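\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{L^{(\alpha)}}
\newcommand{\cs}{\circledast}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short construction, by comparison, of the transition density for an SDE with $\alpha$-stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider $L=-a(x)(-\Delta)^{\alpha/2}+(b(x),\nabla)$ with $0<\alpha<2$. Knopova and Kulik proved, under H\"older-type conditions, that the closure of $L$ generates a Feller process whose transition density is the sum of a parametrix series and obeys two-sided stable bounds. We give a short proof of their theorem. We mollify $a$ and freeze it at the starting point. The resulting kernel $q$ satisfies $|(\prt_t-L)q|\le Ct^{\zeta-1}q$ in the whole space, with $\zeta>0$. This inequality gives the semigroup and traps its density between $e^{-Kt^\zeta}q$ and $e^{Kt^\zeta}q$. Continuity, both bounds and the estimate of the residue follow at once.
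\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,2)$, and write $Z$ for the L\'evy process in $\rd$ with $\E e^{i(\xi,Z_t)}=e^{-t|\xi|^\alpha}$. On smooth functions its generator is the fractional Laplacian
\[
\La f(x)=\mathrm{P.V.}\int_\rd\big(f(x+u)-f(x)\big)\frac{c_\alpha}{|u|^{d+\alpha}}\,du .
\]
This note concerns the operator
\[
Lf(x)=a(x)\La f(x)+\big(b(x),\nabla f(x)\big)
\]
and the corresponding equation
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+a^{1/\alpha}(X_{t-})\,dZ_t .
\end{equation}

Knopova and Kulik \cite{KK18} constructed and estimated the transition density of $X$. Their theorem covers $\alpha\le1$, where the drift is not a lower order term. They first sum a parametrix series. Separate arguments then show that the sum is a Markov kernel, that its generator is the closure of $L$, and that it has the right lower bound.

We derive the theorem from one differential inequality for one explicit kernel (Lemma~\ref{key}). Its Laplace transform in time gives the range condition of the Hille--Yosida--Ray theorem, and hence the semigroup. The same inequality provides a subsolution and a supersolution whose ratio tends to one uniformly, and these give the density with all its bounds. The series plays no part in the construction; it is recovered at the end.

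Section~\ref{s2} contains the statements and a comparison with earlier proofs. The differential inequality is proved in Section~\ref{s3}, and the theorems are deduced from it in Section~\ref{s4}. The Appendix recalls the standard bounds for the stable density.

\section{The main results: notation, statements, and discussion}\label{s2}

\subsection{Notation and standard facts}

We write $C_\infty$ for the continuous functions on $\rd$ that vanish at infinity, $\|\cdot\|$ for the supremum norm, and $C_c$ for the continuous functions with compact support. The Banach space $C^2_\infty$ consists of the functions whose derivatives of order at most two lie in $C_\infty$. Unless stated otherwise, estimates hold for $x,y\in\rd$ and $t\in(0,T]$, with $T$ arbitrary but fixed. Positive constants $c,C$ may depend on $T$ and on the data, and $f\asymp g$ stands for $cg\le f\le Cg$. For two kernels put
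\[
(f\cs g)_t(x,y)=\int_0^t\!\int_\rd f_{t-s}(x,z)g_s(z,y)\,dz\,ds .
\]

Let $g_t(z)=t^{-d/\alpha}g_1(t^{-1/\alpha}z)$ be the density of $Z_t$, and let $\dot g_t=\prt_tg_t=\La g_t$. The following bounds are classical; see the Appendix.

\begin{prop}\label{stable}
For all $t>0$, $z\in\rd$ and $j,k\ge0$,
\begin{equation}\label{g}
g_t(z)\asymp\frac{t}{(t^{1/\alpha}+|z|)^{d+\alpha}},\qquad
|\prt_t^j\nabla^kg_t(z)|\le \frac{C_{j,k}\,g_t(z)}{t^{j}(t^{1/\alpha}+|z|)^{k}} .
\end{equation}
In particular,
\begin{equation}\label{logg}
\Big|\log\frac{g_s(z)}{g_t(z)}\Big|\le C\Big|\log\frac st\Big|,\qquad
\Big|\log\frac{g_t(z')}{g_t(z)}\Big|\le C\,\frac{|z'-z|}{t^{1/\alpha}+|z|},
\end{equation}
where the second inequality holds if the last fraction is at most $1/2$.
\end{prop}

We also use the \emph{Hille--Yosida--Ray theorem} \cite[Ch.~4, Th.~2.2]{EK86}. Let $L$ be a densely defined operator in $C_\infty$ that satisfies the positive maximum principle: $Lf(x_0)\le0$ whenever $f(x_0)=\sup f\ge0$. If $\lambda-L$ has dense range for some $\lambda>0$, then $L$ is closable, and its closure generates a strongly continuous semigroup of positive contractions on $C_\infty$.

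\subsection{The main results}

The hypotheses are those of \cite{KK18}. The drift $b$ is bounded and continuous, and
\[
c\le a(x)\le C,\qquad |a(x)-a(y)|\le C|x-y|^\eta,\qquad |b(x)-b(y)|\le C|x-y|^\gamma
\]
with $\eta\in(0,1]$. One of three cases holds, each with its own \emph{corrector} $\omega$:
\[
\begin{array}{lll}
\textbf{A}:& \gamma=0,\ \ \alpha>1, & \omega(t,y)=y;\\[2pt]
\textbf{B}:& 0<\gamma<1,\ \ \alpha>(1+\gamma)^{-1},\quad & \omega(t,y)=y-tb(y);\\[2pt]
\textbf{C}:& \gamma=1, & \prt_t\omega(t,y)=-b(\omega(t,y)),\ \ \omega(0,y)=y.
\end{array}
\]
Fix any $\kappa\in(0,\alpha\wedge\eta)$, so that $|a(x)-a(y)|\le C(|x-y|^\kappa\wedge1)$. Put
\begin{equation}\label{delta}
\delta=\begin{cases}
\kappa\wedge\big(1-\frac1\alpha+\gamma\big)\wedge\big(1-\frac1\alpha+\frac\gamma\alpha\big)&\text{in cases \textbf{A}, \textbf{B}},\\
\kappa&\text{in case \textbf{C}},
\end{cases}
\qquad \zeta=\delta\wedge\frac\kappa\alpha .
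\end{equation}
Both numbers are positive, because $(1+\gamma)^{-1}\ge1-\gamma$. The zero order approximation of \cite{KK18} and its error are
\[
p^0_t(x,y)=g_{ta(y)}\big(\omega(t,y)-x\big),\qquad \Phi_t(x,y)=(L_x-\prt_t)p^0_t(x,y).
\]

\begin{thm}[Knopova and Kulik]\label{t1}
In each of the cases \textbf{A}--\textbf{C} the following holds.
\begin{enumerate}
\item The integrals $\Phi^{\cs k}$ and $p^0\cs\Phi^{\cs k}$ exist, and the series
\begin{equation}\label{series}
p_t(x,y)=p^0_t(x,y)+\sum_{k\ge1}(p^0\cs\Phi^{\cs k})_t(x,y)
\end{equation}
converges absolutely. Its sum is continuous on $(0,\infty)\times\rd\times\rd$, and
\begin{equation}\label{res}
|p_t(x,y)-p_t^0(x,y)|\le C\Big(t^{\kappa/\alpha}+t^\delta+|\omega(t,y)-x|^\kappa\wedge1\Big)p_t^0(x,y).
\end{equation}
\item The operators $P_tf(x)=\int p_t(x,y)f(y)\,dy$ form a strongly continuous semigroup of positive contractions on $C_\infty$. It is conservative and strong Feller, and its generator is the closure of $(L,C^2_\infty)$.
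\item $p_t(x,y)\asymp g_t\big(\omega(t,y)-x\big)$.
\item The martingale problem for $(L,C^2_\infty)$ is well posed, and \eqref{SDE} has a unique weak solution for every starting point. Both solutions are the Markov process with semigroup $P_t$.
\end{enumerate}
\end{thm}

Statement 1 is Theorem~2.1 of \cite{KK18}; the bracket in \eqref{res} is comparable to the function $V_t$ used there. Statements 2--4 are Theorems~2.2--2.5 of that paper. Its further results on $\prt_tp_t$ (Theorem~2.6 and Proposition~2.1) are neither used nor reproved here.

\begin{rem}
In case \textbf{A} the exponent is printed in \cite{KK18} as $\delta=\kappa$, while the computation there gives \eqref{delta}. If $\kappa\le\alpha-1$, both choices give the same bound \eqref{res}, since $t^{\kappa/\alpha}$ dominates $t^\delta$. If $\kappa>\alpha-1$, the correction is necessary. Indeed, take $a\equiv1$ and a constant $b\ne0$, and choose $v$ with $(b,\nabla g_1(v))\neq0$. At $y-x=t^{1/\alpha}v$ we have $|p_t/p_t^0-1|=|g_1(v-t^{1-1/\alpha}b)/g_1(v)-1|\asymp t^{1-1/\alpha}$ as $t\to0$, and this is not $O(t^{\kappa/\alpha})$.
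\end{rem}

We now define the kernel on which the proof rests. Take a smooth, compactly supported probability density $\varphi$, write $\varphi_\ell=\ell^{-d}\varphi(\cdot/\ell)$, and for $t\in(0,1]$ put
\begin{equation}\label{q}
\ell=\ell(t)=t^{1/(\alpha\vee1)},\qquad a_t=a*\varphi_{\ell},\qquad
q_t(x,y)=g_{ta_t(x)}\big(\omega(t,y)-x\big).
\end{equation}
On the way to Theorem~\ref{t1} we obtain a sharper estimate.

\begin{thm}\label{t2}
There exist $K>0$ and $t_0\in(0,1]$ such that
\[
e^{-Kt^\zeta}q_t(x,y)\le p_t(x,y)\le e^{Kt^\zeta}q_t(x,y),\qquad t\in(0,t_0],\quad x,y\in\rd .
\]
\end{thm}

\subsection{Earlier work and discussion}

The parametrix method for stable-like operators was developed in \cite{Ko89}, \cite{Ko00} and \cite{CZ16}, among others. The correctors above are taken from \cite{KK18}. The closest later work is that of Kulik \cite{Ku19a}, who treats the range $\alpha+\gamma>1$ and shortens the identification of the process by a martingale argument. He keeps the series, the sub-convolution inequalities and the approximate fundamental solution. In \cite{Ku19b}, \cite{KKS21} and \cite{MS} the series is summed in an operator norm, and pointwise upper bounds need a second stage. Menozzi and Zhang \cite{MZ22} obtain two-sided bounds first for smooth coefficients, using the series, convolution inequalities and exit probabilities, and then pass to the limit. The last four papers allow more general jump kernels than we do.

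These constructions freeze the coefficients at the terminal point $y$, or along a flow issued from it. Here is the motivation for a different choice. In a short time the process reaches a distant point by one jump, whose intensity is $a(x)$, whereas the tail of $p^0$ carries the factor $a(y)$. So $\Phi_t/p^0_t$ is of the non-integrable order $1/t$ away from the diagonal. This is why \cite{KK18} needs weighted convolution estimates, and a separate stopping time argument for the lower bound. The kernel $q$ has the correct tail, and its relative error is integrable in time. The price is Lemma~\ref{comm} below. In exchange we need no sub-convolution inequality, approximate fundamental solution, estimate of $\prt_tp_t$, or stopping time.

Several ingredients are borrowed. Freezing at $x$ gives the leading term in the symbolic calculus for smooth symbols \cite{Kg81}, and is used in the forward parametrix method \cite{BK15}. In \cite{Ku19a} the density, once constructed, is compared with a kernel frozen at $x$, but the relative error bound there stays of order one at large distances. We have not found Theorem~\ref{t2} in the literature. Mollification at a time-dependent scale is applied to the drift in \cite{Ku19a} and \cite{MZ22}, and is akin to symbol smoothing \cite{Ta91}. Those two papers also contain flow estimates like Lemma~\ref{flow}. The resolvent estimate in Section~\ref{s41} adapts the idea of Bass and Perkins \cite{BP09}. Section~\ref{s44} combines integral and uniform bounds in the spirit of \cite{Ku19b} and \cite{KKS21}.

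\section{The kernel $q$: a bound for the relative error}\label{s3}

\subsection{The corrector}

The three cases are distinguished only in the proof of \eqref{om}. Note that $|\prt_t\omega|\le C$, and so $|\omega(t,y)-y|\le Ct$.

\begin{lem}\label{flow}
We have
\begin{equation}\label{om}
|\prt_t\omega(t,y)+b(x)|\le Ct^{\delta-1}\big(t^{1/\alpha}+|\omega(t,y)-x|\big).
\end{equation}
Moreover, for every $t,x$ there is a point $\bar x$ with $|\bar x-x|\le Ct$ such that, for all $y$,
\begin{gather}
t^{1/\alpha}+|\omega(t,y)-x|\asymp t^{1/\alpha}+|y-\bar x|,\label{om1}\\
\big|(\omega(t,y)-x)-(y-\bar x)\big|\le Ct^\delta\big(t^{1/\alpha}+|y-\bar x|\big).\label{om2}
\end{gather}
\end{lem}

\begin{proof}
Write $\omega=\omega(t,y)$ and $\rho=t^{1/\alpha}+|\omega-x|$. Then $|b(x)-b(\omega)|\le C\rho^\gamma\le Ct^{(\gamma-1)/\alpha}\rho$. The quantity $|\prt_t\omega+b(\omega)|$ vanishes in case \textbf{C}, and is at most $Ct^\gamma\le Ct^{\gamma-1/\alpha}\rho$ in cases \textbf{A} and \textbf{B}. This proves \eqref{om}.

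The map $y\mapsto x+y-\omega(t,y)$ is continuous and takes values in the closed ball of radius $Ct$ about $x$. By Brouwer's theorem it has a fixed point $\bar x$, and $\omega(t,\bar x)=x$. Put $\Delta_s=\omega(s,y)-\omega(s,\bar x)$, so that $\Delta_0=y-\bar x$ and $\Delta_t=\omega(t,y)-x$. Apply \eqref{om} at time $s\le t$ to $y$ and to $\bar x$, both times with $\omega(s,\bar x)$ in place of $x$. Subtracting, we get
\[
|\prt_s\Delta_s|\le Cs^{\delta-1}\big(t^{1/\alpha}+|\Delta_s|\big).
\]
Hence $\log(t^{1/\alpha}+|\Delta_s|)$ varies by at most $Ct^\delta$ on $[0,t]$. This gives \eqref{om1}, and integrating the last display then gives \eqref{om2}.
\end{proof}

Put $Q_tf(x)=\int q_t(x,y)f(y)\,dy$ and $\tau=ta_t(x)\asymp t$. By \eqref{om2} and \eqref{logg} there is $t_0\in(0,1]$ such that $q_t(x,y)=(1+O(t^\delta))\,g_\tau(y-\bar x)$ for $t\le t_0$, uniformly in $x,y$. Thus $Q_tf(x)=\E f(\bar x+\tau^{1/\alpha}Z_1)+O(t^\delta\|f\|)$. Since functions in $C_\infty$ are uniformly continuous,
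\begin{equation}\label{id}
Q_t1\le C\quad(t\le t_0),\qquad\qquad \lim_{t\to0}\|Q_tf-f\|=0\quad(f\in C_\infty).
\end{equation}

\subsection{A stable density with a slowly varying time parameter}

Let $G(v)=(1\vee|v|)^{-d-\alpha}$. Since $\kappa<\alpha$, the function $|v|^\kappa G(v)$ is integrable.

\begin{lem}\label{comm}
Let $\eps\in(0,1]$, and let $h\in C^2(\rd)$ satisfy
\[
c\le h\le C,\qquad |h(u)-h(v)|\le C\eps|u-v|^\kappa,\qquad |\nabla h|+|\nabla^2h|\le C\eps .
\]
Then $F(v)=g_{h(v)}(v)$ satisfies $|\La F(w)-\dot g_{h(w)}(w)|\le C\eps G(w)$ for all $w\in\rd$.
\end{lem}

\begin{proof}
Fix $w$ and put $D(v)=g_{h(v)}(v)-g_{h(w)}(v)$. We have to bound $\La D(w)$. By \eqref{g}, each derivative of $g_s(v)$ is $O(G(v))$ for $c\le s\le C$. The mean value theorem and the chain rule therefore give
\[
|D(v)|\le C\eps|v-w|^\kappa G(v)\quad(v\in\rd),\qquad |\nabla^2D(v)|\le C\eps G(w)\quad(|v-w|\le1).
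\]
Both $g_{h(w)}$ and $g_{h(0)}$ have integral one. Hence, uniformly in $w$,
\[
\Big|\int D(v)\,dv\Big|=\Big|\int\big(g_{h(v)}(v)-g_{h(0)}(v)\big)dv\Big|\le C\eps\int|v|^\kappa G(v)\,dv\le C\eps .
\]
As $D(w)=0$, we can write
\begin{align*}
c_\alpha^{-1}\La D(w)={}&\mathrm{P.V.}\int_{|u|\le1}D(w+u)\big(|u|^{-d-\alpha}-1\big)du+G(w)\int D(v)\,dv\\
&+\int D(v)\big(G(v-w)-G(w)\big)dv .
\end{align*}
The first term is $O(\eps G(w))$ by symmetry and Taylor's formula, and the second has just been estimated. For the third it suffices to integrate the inequality
\begin{equation}\label{GG}
|v-w|^\kappa G(v)\,|G(v-w)-G(w)|\le CG(w)\Big(|v|^\kappa G(v)+|v-w|^\kappa G(v-w)\Big).
\end{equation}
If $|v|\ge|w|/2$, then \eqref{GG} follows from $G(v)\le CG(w)$ and $|v-w|\le3|v|$. If $|v|<|w|/2$, it follows from $|G(v-w)-G(w)|\le CG(w)|v|/|w|$ and $|v-w|^\kappa|v|/|w|\le C|v|^\kappa$; the last bound uses $\kappa\le1$.
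\end{proof}

\subsection{The differential inequality}

\begin{lem}\label{key}
There is $K>0$ such that
\begin{equation}\label{main}
|(\prt_t-L_x)q_t(x,y)|\le K\zeta\, t^{\zeta-1}q_t(x,y),\qquad t\in(0,1],\quad x,y\in\rd .
\end{equation}
\end{lem}

\begin{proof}
For $t\le1$ we have $\ell=t\vee t^{1/\alpha}$ and $\ell^\kappa\le t^\zeta$. The function $a_t$ inherits the bounds and the H\"older continuity of $a$, and
\begin{equation}\label{at}
|a_t-a|+t|\prt_ta_t|+\ell|\nabla a_t|+\ell^2|\nabla^2a_t|\le C\ell^\kappa .
\end{equation}
Indeed, each term is the modulus of a convolution of $a$ with a measure that has total mass zero, total variation at most $C$, and support in $\{|u|\le C\ell\}$.

Write $z=\omega(t,y)-x$ and $\tau=ta_t(x)$, so that $q=g_\tau(z)$. By the chain rule,
\begin{align*}
(\prt_t-L_x)q={}&\Big(\prt_t\tau-a(x)-\big(b(x),\nabla_x\tau\big)\Big)\dot g_\tau(z)+\big(\prt_t\omega+b(x),\nabla g_\tau(z)\big)\\
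&-a(x)\big(\La_xq-\dot g_\tau(z)\big).
\end{align*}
By \eqref{at} and $t\le\ell$, the coefficient of $\dot g_\tau(z)$ in the first term is $O(\ell^\kappa)$. By \eqref{g}, that term is $O(t^{\zeta-1}q)$. The second term is $O(t^{\delta-1}q)$ by \eqref{om} and \eqref{g}.

For the third term put $h(v)=a_t(\omega(t,y)-t^{1/\alpha}v)$. Since $t^{1/\alpha}\le\ell$, we have $|\nabla^kh|\le Ct^{k/\alpha}\ell^{\kappa-k}\le Ct^{\kappa/\alpha}$ for $k=1,2$. So Lemma~\ref{comm} applies with $\eps=t^{\kappa/\alpha}$. With $w=t^{-1/\alpha}z$ we have $q=t^{-d/\alpha}F(w)$, and by scaling
\[
\big|\La_xq-\dot g_\tau(z)\big|=t^{-1-d/\alpha}\big|\La F(w)-\dot g_{h(w)}(w)\big|\le Ct^{\kappa/\alpha-1}t^{-d/\alpha}G(w)\le Ct^{\zeta-1}q .\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{t1} and Theorem~\ref{t2}}\label{s4}

We construct the semigroup first and define $p_t(x,y)$ as its density. Section~\ref{s44} shows that this density is the sum \eqref{series}.

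Call a curve $s\mapsto u_s$, $s>0$, \emph{regular} if it is continuous in $C^2_\infty$ and continuously differentiable in $C_\infty$. The kernels $q$ and $p^0$, together with their derivatives $\prt_t$, $\nabla_x$, $\nabla_x^2$, are jointly continuous. By \eqref{g} they tend to zero as $|x|\to\infty$, locally uniformly in $(t,y)$. Hence the curves $p_s^0(\cdot,y)$ and $Q_sf$, $f\in C_c$, are regular.

\subsection{The semigroup}\label{s41}

The operator $L:C^2_\infty\to C_\infty$ is bounded and satisfies the positive maximum principle. For $f\in C_c$ and $\lambda>0$ put $f_\eps=\int_\eps^{t_0}e^{-\lambda t}Q_tf\,dt\in C^2_\infty$. Integration by parts gives
\[
(\lambda-L)f_\eps=e^{-\lambda\eps}Q_\eps f-e^{-\lambda t_0}Q_{t_0}f+\int_\eps^{t_0}e^{-\lambda t}(\prt_t-L)Q_tf\,dt .
\]
By \eqref{id} and \eqref{main},
\[
\limsup_{\eps\to0}\|(\lambda-L)f_\eps-f\|\le C\big(e^{-\lambda t_0}+\lambda^{-\zeta}\big)\|f\|\le\tfrac12\|f\|
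\]
for a large $\lambda$ that does not depend on $f$. So every $f\in C_c$, and then every $f\in C_\infty$, is at distance at most $\|f\|/2$ from the range of $\lambda-L$. By Riesz's lemma this range is dense. The Hille--Yosida--Ray theorem shows that the closure of $(L,C_\infty^2)$ generates a strongly continuous semigroup $P_t$ of positive contractions. We write $P_t(x,dy)$ for the measures that represent it.

Take $f\in C_\infty^2$ with $f(0)=1$, and let $f_n=f(\cdot/n)$. Then $\|P_tf_n-f_n\|\le t\|Lf_n\|\le Ct(n^{-\alpha}+n^{-1})$. Letting $n\to\infty$, we get $P_t(x,\rd)=1$.

\subsection{Comparison and the density}

For a regular curve the product rule gives
\begin{equation}\label{prod}
\frac{d}{ds}P_{t-s}u_s=P_{t-s}(\prt_s-L)u_s,\qquad 0<s<t .
\end{equation}
Let $0\le f\in C_c$, $t\le t_0$ and $u^\pm_s=e^{\pm Ks^\zeta}Q_sf$. By \eqref{main} we have $(\prt_s-L)u_s^-\le0\le(\prt_s-L)u_s^+$. So $P_{t-s}u_s^+$ is non-decreasing in $s$, and $P_{t-s}u_s^-$ is non-increasing. Both tend to $P_tf$ as $s\to0$, by \eqref{id}. Therefore $u_t^-\le P_tf\le u_t^+$; that is,
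\begin{equation}\label{sand}
e^{-Kt^\zeta}q_t(x,y)\,dy\le P_t(x,dy)\le e^{Kt^\zeta}q_t(x,y)\,dy,\qquad t\le t_0 .
\end{equation}

This also produces a continuous density. For $0<s\le t\wedge t_0$ put
\[
q_{s,t}(x,y)=\int P_{t-s}(x,dz)\,q_s(z,y),\qquad\text{so that}\quad 0<q_{s,t}\le Cs^{-d/\alpha}.
\]
This function is continuous in $(t,x,y)$, because $y\mapsto q_s(\cdot,y)\in C_\infty$ is continuous and the semigroup is strongly continuous. By $P_t=P_{t-s}P_s$ and \eqref{sand},
\[
e^{-Ks^\zeta}q_{s,t}(x,y)\,dy\le P_t(x,dy)\le e^{Ks^\zeta}q_{s,t}(x,y)\,dy .
\]
Hence $|\log q_{s,t}-\log q_{r,t}|\le K(s^\zeta+r^\zeta)$, and by continuity this holds at every point. So $\log q_{s,t}(x,y)$ converges as $s\to0$, uniformly in $x,y$ and in $t$ bounded away from zero. Denote the limit by $\log p_t(x,y)$. Then $p$ is continuous, $P_t(x,dy)=p_t(x,y)\,dy$, and
\begin{equation}\label{pq}
|\log p_t(x,y)-\log q_{s,t}(x,y)|\le Ks^\zeta .
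\end{equation}
The choice $s=t$ gives the estimate of Theorem~\ref{t2}.

By \eqref{pq}, $p$ is bounded for $t$ bounded away from zero. Letting $s\to0$ in the identity $q_{s,r+t}(x,y)=\int p_r(x,z)q_{s,t}(z,y)\,dz$ gives the Chapman--Kolmogorov equation at every point. The strong Feller property follows from the continuity of the probability densities $p_t(x,\cdot)$ in $x$ and Scheff\'e's lemma. This proves statement~2.

\subsection{The two-sided bound and the residue}

Write $z=\omega(t,y)-x$. Since $|x-y|\le|z|+Ct$,
\begin{equation}\label{axy}
|a(x)-a(y)|\le C\big(t^\kappa+|z|^\kappa\wedge1\big).
\end{equation}
For $t\le t_0$, we use \eqref{pq} with $s=t$, and then \eqref{logg}, \eqref{at} and \eqref{axy}:
\[
\Big|\log\frac{p_t(x,y)}{p_t^0(x,y)}\Big|\le Kt^\zeta+C|a_t(x)-a(y)|\le C\big(t^\zeta+|z|^\kappa\wedge1\big).
\]
The right hand side is bounded, and $p_t^0(x,y)\asymp g_t(z)$. So \eqref{res} and statement~3 hold for $t\le t_0$.

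For $t\in[t_0/2,T]$ we have $g_t(z)\asymp g_t(y-x)$ by \eqref{g}. Any $t\in[t_0,T]$ is a sum of at most $2T/t_0$ numbers from $[t_0/2,t_0]$. The Chapman--Kolmogorov equations for $p$ and for $g$ therefore extend statement~3 to such $t$. It implies \eqref{res} for these $t$, since $t^\delta\ge t_0^\delta$.

\subsection{The parametrix series}\label{s44}

The sharp bounds are already proved, so a crude estimate of the terms is enough. With $z$ as above, put $H_t(x,y)=t^{-d/\alpha}(1+t^{-1/\alpha}|z|)^{\kappa-d-\alpha}$. Then $p,p^0\le CH$. Differentiation gives
\[
\Phi_t(x,y)=\big(a(x)-a(y)\big)\dot g_{ta(y)}(z)-\big(\prt_t\omega+b(x),\nabla g_{ta(y)}(z)\big),
\]
so $|\Phi_t|\le Ct^{\zeta-1}H_t$ by \eqref{g}, \eqref{om} and \eqref{axy}. By $\kappa<\alpha$ and \eqref{om1},
\[
H_t\le t^{-d/\alpha},\qquad \int H_t(x,y)\,dx\le C,\qquad\int H_t(x,y)\,dy\le C .
\]
If $s_0+\dots+s_k=t$, then
\[
\int H_{s_0}(x,z_1)H_{s_1}(z_1,z_2)\cdots H_{s_k}(z_k,y)\,dz_1\cdots dz_k\le C^k\Big(\frac{k+1}t\Big)^{d/\alpha}.
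\]
To see this, bound a factor with $s_i\ge t/(k+1)$ by its supremum. Then, moving outwards, integrate the factors on its left in their second variable and those on its right in their first. Integration over the times shows that $|\Phi|^{\cs k}$ is finite and that
\begin{equation}\label{terms}
\big(H\cs|\Phi|^{\cs k}\big)_t(x,y)\le C^k\Big(\frac{k+1}t\Big)^{d/\alpha}\frac{\Gamma(\zeta)^k\,t^{k\zeta}}{\Gamma(1+k\zeta)} .
\end{equation}
The right hand side is summable in $k$. So the series \eqref{series} converges absolutely, and $p\cs\Phi^{\cs k}\to0$ as $k\to\infty$.

Now integrate \eqref{prod} over $[\eps,t]$ with $u_s=p^0_s(\cdot,y)$:
\[
\E\,p_{t-\eps}\big(x,\omega(\eps,y)-Z_{\eps a(y)}\big)=p^0_t(x,y)+\int_\eps^t\!\int p_{t-s}(x,v)\Phi_s(v,y)\,dv\,ds .
\]
As $\eps\to0$, the left hand side tends to $p_t(x,y)$, because $p$ is bounded and continuous for times in $[t/2,t]$. The integral converges by \eqref{terms}. Thus $p=p^0+p\cs\Phi$. By \eqref{terms} and Fubini's theorem we may iterate:
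\[
p=p^0+\sum_{k=1}^{n-1}p^0\cs\Phi^{\cs k}+p\cs\Phi^{\cs n}.
\]
Letting $n\to\infty$ gives \eqref{series}. This completes the proof of statements 1--3 and of Theorem~\ref{t2}.

\subsection{The martingale problem and the SDE}

Statement~4 follows from statement~2 by two general facts. First, suppose that the closure of an operator generates a conservative, strongly continuous semigroup of positive contractions on $C_\infty$. Then the associated Markov process has a c\`adl\`ag version, and it is the unique solution of the martingale problem for that operator \cite[Ch.~4, Prop.~1.7, Th.~2.7, Th.~4.1]{EK86}. Second, for a L\'evy driven SDE with bounded measurable coefficients, the laws of weak solutions are exactly the c\`adl\`ag solutions of the martingale problem for its formal generator. One inclusion is It\^o's formula, and the other is due to Kurtz \cite{Kz11}. The formal generator of \eqref{SDE} is $L$. \qed

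\begin{rem}
Apart from \eqref{om} with some $\delta\in(0,\kappa]$, we used only that $\omega$ is continuous, that $\omega(0,y)=y$, and that $\prt_t\omega$ is bounded and continuous for $t>0$. So the proof also covers the range $\alpha+\gamma>1$ of \cite{Ku19a}. Following that paper, let $\omega$ solve $\prt_t\omega=-(b*\varphi_{t^{1/\alpha}})(\omega)$; the Lipschitz constant $Ct^{(\gamma-1)/\alpha}$ of this field is integrable. Then $|\prt_t\omega+b(\omega)|\le Ct^{\gamma/\alpha}$, and the proof of \eqref{om} applies with $\delta=\kappa\wedge(1-1/\alpha+\gamma/\alpha)$.
\end{rem}

\section*{Appendix: Proof of Proposition~\ref{stable}}

The bound $g_1(z)\asymp(1+|z|)^{-d-\alpha}$ holds in every dimension \cite{BG60}. For the derivatives we argue as in \cite[Lem.~5]{BJ07}. By subordination, $g_1(z)=\psi_d(|z|^2)$, where $\psi_d(r)=\E\big[(4\pi S)^{-d/2}e^{-r/(4S)}\big]$ and $S$ is a positive $\alpha/2$-stable variable that does not depend on $d$. Hence $\psi_d'=-\pi\psi_{d+2}$. A derivative of $g_1$ of order $k$ is therefore a finite sum of terms $\psi_{d+2m}(|z|^2)$, $k/2\le m\le k$, each multiplied by a monomial of degree $2m-k$. Each such product is $O((1+|z|)^{-d-\alpha-k})$. Scaling gives \eqref{g} for $j=0$. It also gives $\alpha t\,\dot g_t(z)=-d\,g_t(z)-(z,\nabla g_t(z))$, from which \eqref{g} follows for all $j$ by induction. Finally, \eqref{logg} is obtained by integrating the bounds for $\prt_t\log g_t$ and $\nabla\log g_t$ along a segment. \qed

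\end{document}
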